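# Sierpiński sets and their finite powers

Claude

*Autonomous unpublished manuscript*

**Introduction** An uncountable subset of a measure space is a *Sierpiński set* if it meets every negligible set in a countable set. The usual ways of getting one, from the continuum hypothesis or from uncountably many random reals, yield more. They give a *strongly* Sierpiński set, from which no uncountable disjoint family of $d$-tuples can be gathered into a negligible subset of $\mathbb R^d$. Strongly Luzin sets, the category version, were used by S.Todorčević [To89] to construct strong colourings.

H.Judah and S.Shelah [JS94] showed that there can be non-negligible and non-meager sets of cardinal $\omega_1$ but no Sierpiński or Luzin sets. M.Kojman, A.Rinot and J.Steprāns [KRS23] showed that one of Todorčević's colourings needs only a non-meager set of cardinal $\omega_1$. Neither result separates the strong notions from the ordinary ones. D.H.Fremlin ([Fr08], 537Z) asks whether it is consistent that $\mathbb R$ has a Sierpiński subset but no strongly Sierpiński subset. He also asks whether it is consistent that a probability space has a Sierpiński subset while its countable power has none.

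We answer both questions positively, and show that the break can be placed in any dimension. For each $n\ge1$ there is a model in which the Sierpiński property can be had for $n$-tuples, but no set of reals has it for $(n+1)$-tuples. The same model contains an atomless probability space $A$ such that

$$A^n\text{ has a Sierpiński subset, but }A^{n+1}\text{ and }A^{\mathbb N}\text{ have none}$$

(2A-2B below). In §3 we obtain the corresponding separation for Luzin sets, and answer a question of M.Michalski and S.Żeberski [MZ15].

## 1. The model

We add two things at once: many negligible relations $W_\xi\subseteq X^{n+1}$, and a set $S\subseteq X$ of ground-model points. The work is to make the $W_\xi$ catch prescribed $(n+1)$-tuples without spoiling $S$. The construction is given in 1C, 1D and 1G, whose notation remains in force through §2. For forcing we follow [Ku80], so that stronger conditions are smaller.

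**1A Definitions** A family of finite sequences is **disjoint** if their ranges are pairwise disjoint. Let $X$ be a $\sigma$-finite measure space and $d\ge1$. An uncountable set $A\subseteq X$ is **$d$-Sierpiński** if for every negligible $W\subseteq X^d$ there is a countable $C$ such that no injective member of $(A\setminus C)^d$ belongs to $W$. Equivalently, $W$ includes no uncountable disjoint family of injective members of $A^d$ (consider a maximal disjoint family).

The property passes to uncountable subsets and to smaller $d$. The $1$-Sierpiński sets are the Sierpiński sets. A set is **strongly Sierpiński** if it is $d$-Sierpiński for every $d$.

**1B Lemma** Let $U$ be a finite set and $k\in\mathbb N$. Let $w$ be a random subset of $U$, containing each point independently with probability $4^{-k-1}$. Then for any $h:\mathcal PU\to[0,1]$ there is a $J\subseteq U$ such that $\#(J)\le k4^{k^2+2k}$ and

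$$\mathbb E(h(w)\mid B\subseteq w)\le\mathbb E(h(w))+2^{-k}\quad\text{for every }B\in[U\setminus J]^{\le k}.$$

**proof** Take a maximal disjoint family $B_0,\dots,B_{l-1}$ of sets in $[U]^{\le k}$ for which the inequality fails, and let $J$ be its union. Only the size of $J$ needs checking. The variables

$$\phi_j=4^{(k+1)\#(B_j)}\chi\{w:B_j\subseteq w\}-1$$

are independent, with mean $0$ and variance at most $4^{k^2+k}$, and $\mathbb E(h\phi_j)>2^{-k}$. By Cauchy's inequality,

$$l2^{-k}\le\mathbb E\Bigl(h\sum_{j<l}\phi_j\Bigr)\le(l4^{k^2+k})^{1/2},$$

so $l\le4^{k^2+2k}$.

**Remark** Negligible relations assembled from sparse random subsets of finite products, and the use of disjoint families to isolate a small exceptional set, appear in [SF93], 1B, 1D and 1Q.

**1C Construction: part 1 (a)** Fix $n\ge1$. Suppose that the ground model $V$ satisfies CH, and that $\kappa\ge\omega_2$ is a cardinal with $\kappa^\omega=\kappa$. Set $m_k=4^{(k+2)^2}$, so that $k4^{k^2+2k}\le2^{-k}m_k$. Give $X=\prod_{k\in\mathbb N}m_k$ the product $\mu$ of the uniform probabilities. Let $U_k$ be the cartesian power $m_k^{n+1}$, and define $\pi_k:X^{n+1}\to U_k$ by $\pi_k(z)=\langle z(i)(k)\rangle_{i\le n}$.

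Let $\nu_k$ be the probability on $\mathcal PU_k$ described in 1B, and set

$$\Omega_k=\{w\subseteq U_k:\#(w)\le2^{-k}\#(U_k)\}.$$

By Markov's inequality, $\nu_k\Omega_k\to1$. For $c=(\xi,k)\in\kappa\times\mathbb N$ write $\Omega_c$, $\nu_c$ for $\Omega_k$, $\nu_k$.

**(b)** Let $\mathbb Q$ be the set of functions $p$ on $\kappa\times\mathbb N$ such that

- $\emptyset\ne p(c)\subseteq\Omega_c$ for every $c$;
- $\limsup_{k\to\infty}\nu_kp(\xi,k)=1$ for every $\xi<\kappa$;
- $\operatorname{supp}(p)=\{\xi:p(\xi,k)\ne\Omega_k\text{ for some }k\}$ is countable.

Say that $q\le p$ if $q(c)\subseteq p(c)$ for every $c$. A generic filter $G$ defines a function $g$, where $g(c)$ is the only member of $\bigcap_{p\in G}p(c)$. In the extension the sets

$$W_\xi=\{z\in X^{n+1}:\pi_k(z)\in g(\xi,k)\text{ for infinitely many }k\}$$

are negligible, by the Borel-Cantelli lemma. Here and below, $X$ and its clopen sets are reinterpreted in extensions.

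**(c)** If $\Gamma\subseteq\kappa\times\mathbb N$ is finite, a **pattern** for $p$ on $\Gamma$ is a member $\sigma$ of $\prod_{c\in\Gamma}p(c)$. Write $p^\sigma$ for the result of replacing $p(c)$ by $\{\sigma(c)\}$ for each $c\in\Gamma$.

Given a dense open subset of $\mathbb Q$, there is a $q\le p$, agreeing with $p$ on $\Gamma$, such that every $q^\sigma$ belongs to it. To find $q$, take the patterns in turn, each time extending into the dense set and then restoring the values on $\Gamma$.

**(d)** A **fusion sequence** is a non-increasing sequence $\langle p_i\rangle_{i\in\mathbb N}$ in $\mathbb Q$, together with distinct $c_i\in\kappa\times\mathbb N$, such that

- $p_{i+1}$ agrees with $p_i$ on $\Gamma_i=\{c_j:j<i\}$;
- $\nu_{c_i}p_{i+1}(c_i)\ge1-2^{-i}$;
- every member of $\bigcup_i\operatorname{supp}(p_i)$ is the first coordinate of infinitely many $c_i$.

Its limit $q$, defined by $q(c)=\bigcap_ip_i(c)$, belongs to $\mathbb Q$, because $q(c_i)=p_{i+1}(c_i)$. In building such a sequence we may take any $p_{i+1}\le p_i$ agreeing with $p_i$ on $\Gamma_i$. The point $c_i$ is chosen afterwards, by the usual bookkeeping, and we shall leave this choice tacit.

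**Remark** $\mathbb Q$ is a countable-support product of lim sup creature forcings, and (c)-(d) are standard for such products; compare [GS93] and [RS99].

**1D Construction: part 2 (a)** Let $Y$ be the disjoint union $\bigcup_{d\le n}X^d$, and $\lambda$ the sum of the product measures. The empty sequence has mass $1$, so it belongs to no negligible set. A subset of $Y$ is **symmetric** if it is closed under rearrangement of sequences. For $Z\subseteq Y$ and $t\in Y$ set

$$Z[t]=\{y\in Y:t^\frown y\in Z\}.$$

Note that $t\notin Z$ if $Z[t]$ is negligible. For $s\subseteq X$, let $T(s)$ be the set of injective members of $Y$ with all their terms in $s$. It always contains the empty sequence.

**(b)** A **trap** is a family $O=\langle O_c(w)\rangle_{c\in\kappa\times\mathbb N,\,w\in\Omega_c}$ of symmetric clopen subsets of $Y$ such that

$$\sum_c\max_{w\in\Omega_c}\lambda O_c(w)<\infty.$$

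Only countably many of these sets can be non-empty. Write $Z_O$ for the $\mathbb Q$-name of

$$\{y\in Y:y\in O_c(g(c))\text{ for infinitely many }c\}.$$

This set is symmetric and negligible, and is unaffected by finitely many changes in $g$.

**1E Lemma** If $p\Vdash_{\mathbb Q}$ "$\dot Z\subseteq Y$ is negligible", there are a $q\le p$ and a trap $O$ such that $q\Vdash_{\mathbb Q}\dot Z\subseteq Z_O$.

**proof** Choose names $\dot E_j$ for symmetric clopen sets such that $p$ forces that $\lambda\dot E_j\le2^{-j}$ and that each point of $\dot Z$ lies in infinitely many $\dot E_j$. Build a fusion sequence starting from $p_0=p$, as follows. Given $p_i$, let $N_i$ be the number of its patterns on $\Gamma_i$. Take $j_i$, larger than its predecessors, such that $N_i2^{-j_i}\le2^{-i}$. Use 1C(c) to arrange that $p_{i+1}^\sigma$ decides $\langle\dot E_j\rangle_{j\le j_i}$ for every pattern $\sigma$ on $\Gamma_i$.

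Let $O_{c_i}(w)$ be the union of the values assigned to $\dot E_j$ by $p_{i+2}^\sigma$, where $j_i<j\le j_{i+1}$ and $\sigma$ runs over the patterns on $\Gamma_{i+1}$ with $\sigma(c_i)=w$. Then $\lambda O_{c_i}(w)\le N_i2^{-j_i}\le2^{-i}$. For all other $c$ set $O_c(w)=\emptyset$. The limit $q$ of the fusion sequence forces that $\dot E_j\subseteq O_{c_i}(g(c_i))$ whenever $j_i<j\le j_{i+1}$, so it serves.

**1F Lemma** For $p\in\mathbb Q$, a trap $O$ and $t\in Y$ set

$$e(p,O,t)=\sum_c\frac1{\nu_cp(c)}\int_{p(c)}\lambda(O_c(w)[t])\,\nu_c(dw).$$

(a) $\{t:e(p,O,t)=\infty\}$ is a negligible Borel set.

(b) If $T\subseteq Y$ is countable and $e(p,O,t)<\infty$ for every $t\in T$, then some $q\le p$ forces that $Z_O[t]$ is negligible for every $t\in T$.

**proof (a)** By Fubini's theorem, $\int\lambda(E[t])\,\lambda(dt)\le(n+1)\lambda E$ for Borel $E\subseteq Y$. So the Borel function $t\mapsto e(p,O,t)$ is integrable.

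**(b)** Choose $\epsilon_t>0$ such that $\sum_{t\in T}\epsilon_t(1+e(p,O,t))<\infty$. Set $f_c(w)=\sum_{t\in T}\epsilon_t\lambda(O_c(w)[t])$, and let $e_c$ be the $\nu_c$-average of $f_c$ over $p(c)$. Then $\sum_ce_c<\infty$, so the set $K$ of those $\xi$ for which some $e_{(\xi,k)}$ is non-zero is countable. We can therefore choose $\Delta\subseteq K\times\mathbb N$ such that $\sum_{c\in\Delta}\sqrt{e_c}<\infty$ and, for each $\xi\in K$, $\{k:(\xi,k)\in\Delta\}$ is an infinite set along which $\nu_kp(\xi,k)\to1$. Set

$$q(c)=\{w\in p(c):f_c(w)\le e_c+\sqrt{e_c}\}\quad\text{if }c\in\Delta,$$
$$q(c)=\{w\in p(c):f_c(w)\le e_c\}\quad\text{otherwise}.$$

These sets are non-empty, and $q(c)=p(c)$ when $e_c=0$. For $c\in\Delta$, Markov's inequality gives $\nu_cq(c)\ge(1-\sqrt{e_c})\nu_cp(c)$. So $q\in\mathbb Q$. It forces $\sum_cf_c(g(c))<\infty$, and the Borel-Cantelli lemma gives the result.

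**1G Construction: part 3 (a)** Let $\mathbb P$ be the set of triples $(p,s,O)$ in which $p\in\mathbb Q$, $s\subseteq X$ is countable and $O$ is a trap. Say that $(p',s',O')\le(p,s,O)$ if $p'\le p$, $s'\supseteq s$ and

$$p'\Vdash_{\mathbb Q}Z_O[t]\subseteq Z_{O'}\quad\text{for every }t\in T(s'\setminus s).$$

In this case $p'$ forces that $Z_O\subseteq Z_{O'}$ and that $T(s'\setminus s)\cap Z_O=\emptyset$.

To check transitivity, suppose that also $(p'',s'',O'')\le(p',s',O')$. Any $t\in T(s''\setminus s)$ is a rearrangement of some $t_1^\frown t_2$, where $t_1\in T(s'\setminus s)$ and $t_2\in T(s''\setminus s')$. By symmetry, $p''$ forces

$$Z_O[t]=Z_O[t_1][t_2]\subseteq Z_{O'}[t_2]\subseteq Z_{O''}.$$

**(b)** Suppose that $(p',s',O')\le(p,s,O)$, that $q'\le q$ in $\mathbb Q$, and that $q'$ differs from $p'$ at only finitely many points. Then $(q',s',O')\le(q,s,O)$.

For a generic filter containing $q'$ can be carried to one containing $p'$ by permuting finitely many of the sets $\Omega_c$. This changes neither the generic extension nor the interpretations of $Z_O$ and $Z_{O'}$.

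**(c)** If $p'\le p$ then $(p',s,O)\le(p,s,O)$. So the first coordinates of a generic filter $H\subseteq\mathbb P$ form a generic filter $G\subseteq\mathbb Q$. We write $S$ for the union of the second coordinates of $H$.

**1H Lemma** (a) Let $(p,s,O)\in\mathbb P$, let $\Gamma\subseteq\kappa\times\mathbb N$ be finite and let $\mathcal D\subseteq\mathbb P$ be dense and open. Then there is a $(p',s',O')\le(p,s,O)$ such that $p'$ agrees with $p$ on $\Gamma$ and $((p')^\sigma,s',O')\in\mathcal D$ for every pattern $\sigma$ on $\Gamma$.

(b) If $\langle(p_i,s_i,O_i)\rangle_{i\in\mathbb N}$ is non-increasing and $\langle p_i\rangle_{i\in\mathbb N}$ is a fusion sequence, there is a lower bound with second coordinate $\bigcup_is_i$.

**proof (a)** Take the patterns in turn. If the current condition is $(r,s_0,O_0)$, choose $(r',s_1,O_1)\le(r^\sigma,s_0,O_0)$ in $\mathcal D$. Let $r''$ agree with $p$ on $\Gamma$ and with $r'$ elsewhere. By 1G(b), $(r'',s_1,O_1)\le(r,s_0,O_0)$, and we continue from this condition. At the end, 1G(b) also shows that $((p')^\sigma,s',O')$ lies below the member of $\mathcal D$ chosen for $\sigma$.

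**(b)** By 1E there are a $q$ below all the $p_i$ and a trap $O$ such that $q\Vdash\bigcup_iZ_{O_i}\subseteq Z_O$. Set $s=\bigcup_is_i$. Any $t\in T(s\setminus s_i)$ belongs to $T(s_j\setminus s_i)$ for some $j\ge i$, and then $q\Vdash Z_{O_i}[t]\subseteq Z_{O_j}\subseteq Z_O$. So $(q,s,O)$ is a lower bound.

**1I Corollary** (a) $\mathbb P$ preserves cardinals. Every real of $V[H]$ belongs to $V[G]$, and $\mathfrak c=\kappa$ in $V[H]$.

(b) $S$ is $n$-Sierpiński in $V[H]$.

**proof (a)** Take a condition and a name $\tau$ for a sequence of ground-model objects. Apply 1H(a) repeatedly, deciding $\tau(i)$ for all patterns on $\Gamma_i$ at the $i$th step, and then apply 1H(b). The resulting condition forces that $\tau(i)=F_i(g{\restriction}\Gamma_i)$ for every $i$, where $\langle F_i\rangle_{i\in\mathbb N}$ is a ground-model sequence of finite functions.

Thus every such sequence belongs to $V[G]$, and its range is included in a countable set of $V$. In particular $\omega_1$ is preserved. There are only $\kappa^\omega=\kappa$ such descriptions of reals, while the sequences $g(\xi,\cdot)$ are distinct, by genericity.

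It remains to check the $\omega_2$-c.c. By CH and the $\Delta$-system lemma, among any $\omega_2$ conditions there are two, $(p,s,O)$ and $(p',s,O')$, with the same second coordinate and with $p$, $p'$ agreeing on $(\operatorname{supp}(p)\cap\operatorname{supp}(p'))\times\mathbb N$. The pointwise intersection of $p$ and $p'$ belongs to $\mathbb Q$. Applying 1E below it to $Z_O\cup Z_{O'}$, we get a common extension.

**(b)** Given $(p,s,O)$ and a countable $C\subseteq X$ in $V$, 1F(a) provides an $x\in X\setminus(s\cup C)$ with $e(p,O,\langle x\rangle)<\infty$. By 1F(b), followed by 1E for $Z_O\cup Z_O[\langle x\rangle]$, there is a stronger condition with second coordinate $s\cup\{x\}$. So $S$ is included in no countable set of $V$, and is uncountable.

A negligible $W\subseteq X^n$ in $V[H]$ is included in a negligible Borel set coded in $V[G]$. By 1E and genericity there is a $(p,s,O)\in H$ with $W\subseteq Z_O$. Every $t\in T(S\setminus s)$ belongs to $T(s'\setminus s)$ for some stronger $(p',s',O')\in H$, so $t\notin Z_O$.

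**1J Definition** A **screen** is a sequence $J=\langle J_k\rangle_{k\in\mathbb N}$ of locally constant functions $J_k:Y\to\mathcal PU_k$ such that $\#(J_k(t))\le2^{-k}m_k$ for all $k$ and $t$. A point $z\in X^{n+1}$ **evades $J$ at $t$** if $\pi_k(z)\notin J_k(t)$ for all but finitely many $k$.

In $V[H]$, call $D\subseteq X^{n+1}$ **elusive** if for every screen $J$ coded in $V$ there is a $z\in D$ which evades $J$ at every $t\in T(S)$.

**1K Lemma** In $V[H]$, every non-negligible $A\subseteq X$ has a subset $A'$ of cardinal $\omega_1$ such that every uncountable disjoint family of injective members of $(A')^{n+1}$ is elusive.

**proof (a)** Enumerate the screens coded in $V$ as $\langle J^\eta\rangle_{\eta<\omega_1}$. For $t\in Y$ let $E^\eta_t$ be the set of those $x\in X$ such that, for some rearrangement $t'$ of $t$ and infinitely many $k$, $x(k)$ is a coordinate of a member of $J_k^\eta(t')$. The relation $x\in E^\eta_t$ is Borel, and each $E^\eta_t$ is negligible, because $\sum_k(n+1)2^{-k}<\infty$. So for fixed $\eta$ and $t$, Fubini's theorem shows that

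$$F(\eta,t,x)=\{y\in Y:t^\frown y\in Y,\ x\in E^\eta_{t^\frown y}\}$$

is negligible for almost every $x$.

**(b)** Choose distinct $a_\alpha\in A$ and a non-decreasing family of countable sets $C_\alpha\subseteq S$, for $\alpha<\omega_1$, starting with $C_0=\emptyset$ and taking unions at limits. Given $C_\alpha$, choose $a_\alpha$ so that $F(\eta,t,a_\alpha)$ is negligible for all $\eta\le\alpha$ and $t\in T(C_\alpha)$. Then use 1I(b) to choose $C_{\alpha+1}$ so that $T(S\setminus C_{\alpha+1})$ meets none of these countably many sets. Set $A'=\{a_\alpha:\alpha<\omega_1\}$.

**(c)** Let $D$ be an uncountable disjoint family of injective members of $(A')^{n+1}$, and let $\eta<\omega_1$. There is a $z=\langle a_{\alpha_i}\rangle_{i\le n}$ in $D$ with every $\alpha_i\ge\eta$.

Take any $t\in T(S)$. It has at most $n$ terms, so one of the $n+1$ disjoint sets $C_{\alpha_i+1}\setminus C_{\alpha_i}$ contains none of them. For this $i$, $t$ is a rearrangement of some $t_1^\frown y$, where $t_1\in T(C_{\alpha_i})$ and $y\in T(S\setminus C_{\alpha_i+1})$. Since $y\notin F(\eta,t_1,a_{\alpha_i})$, we have $a_{\alpha_i}\notin E^\eta_t$. So $z$ evades $J^\eta$ at $t$.

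**1L Main Lemma** In $V[H]$, an elusive set meets $W_\xi$ for all but at most $\omega_1$ ordinals $\xi<\kappa$.

**proof (a)** By 1K, $X^{n+1}$ is forced to be elusive. So the given set has a name $\dot D$ which every condition forces to be elusive.

Work in $V$. Using CH, take an elementary submodel $M$ of a sufficiently large $H(\theta)$ which has cardinal $\omega_1$, is closed under countable sequences, and contains $\mathbb P$ and $\dot D$. Set $I=M\cap\kappa$. Fix $\xi\in\kappa\setminus I$ and $u=(p,s,O)\in\mathbb P$. It will be enough to find a condition below $u$ forcing $\dot D\cap W_\xi\ne\emptyset$.

**(b)** Let $p^0$ agree with $p$ on $I\times\mathbb N$ and take the values $\Omega_c$ elsewhere. Let $O^0$ and $O^1$ be the parts of $O$ on $I\times\mathbb N$ and on its complement, completed to traps by empty sets. Then $Z_O=Z_{O^0}\cup Z_{O^1}$. Set

$$N=\{t\in Y:e(p,O^1,t)=\infty\}.$$

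By 1F(a) this is a negligible Borel set. The closure of $M$ ensures that $p^0$, $s$, $O^0$ and $N$ belong to $M$. By 1E and elementarity, there is a condition $\bar u=(\bar p,s,\bar O)\in M$ such that

$$\bar p\le p^0,\qquad\bar p\Vdash_{\mathbb Q}Z_{O^0}\cup\check N\subseteq Z_{\bar O}.$$

**(c)** For $t\in Y$ and $k\in\mathbb N$ define $h^t_k:\mathcal PU_k\to[0,1]$ by

$$h^t_k(w)=\min\bigl(1,\lambda(O_{(\xi,k)}(w)[t])\bigr)\ \text{ if }w\in p(\xi,k),\qquad h^t_k(w)=1\ \text{ otherwise}.$$

Let $J_k(t)$ be the first set, in a fixed enumeration of $\mathcal PU_k$, satisfying the conclusion of 1B for $h^t_k$. As the sets $O_c(w)$ are clopen, $J_k$ is locally constant. So $J=\langle J_k\rangle_{k\in\mathbb N}$ is a screen.

Choose an infinite $L_0\subseteq\mathbb N$ along which $\nu_kp(\xi,k)\to1$. Both $J$ and $L_0$ are coded by reals, so they belong to $M$. Because $\xi\notin I$, the definition of $N$ gives

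$$\lim_{k\in L_0}\int h^t_k\,d\nu_k=0\quad\text{for every }t\in Y\setminus N.\tag{1}$$

**(d)** There are a condition $v=(q,s',O')\le\bar u$, an infinite $L\subseteq L_0$ and sets $B_k\in[U_k]^{\le k}$, for $k\in L$, such that

(i) $v$ forces that some $z\in\dot D$ has $\pi_k(z)\in B_k$ for every $k\in L$;

(ii) for each $t\in T(s')$, $B_k\cap J_k(t)=\emptyset$ for all but finitely many $k\in L$.

To see this, let $\dot z$ name a member of $\dot D$ which evades $J$ at every point of $T(S)$. We build a sequence $\langle v_i\rangle_{i\in\mathbb N}$ as in 1H(b), starting from $\bar u$, with second coordinates $s_i$. At the same time we choose a non-decreasing sequence of finite sets $T_i\subseteq T(s_i)$, arranging by bookkeeping that their union is $T(\bigcup_is_i)$.

Given $v_i$, which forces $T_i\subseteq T(S)$, there is a name $\dot l$ for an integer such that

$$v_i\Vdash\pi_k(\dot z)\notin J_k(t)\text{ whenever }k\ge\dot l\text{ and }t\in T_i.$$

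Apply 1H(a) to decide $\dot l$ for every pattern on $\Gamma_i$. Choose $k_i\in L_0$ larger than all the values obtained, the number of patterns, and all the earlier $k_j$. Apply 1H(a) again, with the same $\Gamma_i$, to decide $\pi_{k_i}(\dot z)$ for every pattern. Call the resulting condition $v_{i+1}$, and let $B_{k_i}$ be the set of values obtained. Then $\#(B_{k_i})\le k_i$, $v_{i+1}\Vdash\pi_{k_i}(\dot z)\in B_{k_i}$, and $B_{k_i}\cap J_{k_i}(t)=\emptyset$ for $t\in T_i$.

Now take $L=\{k_i:i\in\mathbb N\}$, and let $v$ be the lower bound given by 1H(b).

**(e)** All the parameters in the statement of (d) belong to $M$, so we may take $v\in M$. Then $\operatorname{supp}(q)\subseteq I$. Set $T=T(s'\setminus s)$. For $t\in T$ the relation $v\le\bar u$ gives $q\Vdash Z_{\bar O}[t]\subseteq Z_{O'}$, and in particular $q\Vdash t\notin Z_{\bar O}$. Consequently

$$T\cap N=\emptyset,\qquad q\Vdash_{\mathbb Q}Z_{O^0}[t]\subseteq Z_{O'}\text{ for every }t\in T.\tag{2}$$

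**(f)** By (1), (2), (d)(ii) and the choice of $J$,

$$\lim_{k\in L}\mathbb E(h^t_k(w)\mid B_k\subseteq w)=0\quad\text{for every }t\in T.$$

Choose $\epsilon_t>0$ with $\sum_{t\in T}\epsilon_t=1$, and set $h_k=\sum_{t\in T}\epsilon_th^t_k$. By dominated convergence the same limit holds for $h_k$. So there are sets $w_k$, with $B_k\subseteq w_k\subseteq U_k$, such that $\lim_{k\in L}h_k(w_k)=0$.

Take an infinite $L'\subseteq L$ such that $L\setminus L'$ is infinite and $\sum_{k\in L'}h_k(w_k)<1$. Since $h_k=1$ outside $p(\xi,k)$, we have $w_k\in p(\xi,k)$ for $k\in L'$. Moreover,

$$\sum_{k\in L'}\lambda(O_{(\xi,k)}(w_k)[t])<\infty\quad\text{for every }t\in T.\tag{3}$$

**(g)** Define $r$ to agree with $q$ on $I\times\mathbb N$, to take the value $\{w_k\}$ at $(\xi,k)$ for $k\in L'$, and to agree with $p$ everywhere else. Because $L\setminus L'$ is an infinite subset of $L_0$, $r\in\mathbb Q$. It lies below both $p$ and $q$.

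The trap $O^1$ is empty on $I\times\mathbb N$. So for $t\in T$, $e(r,O^1,t)$ is at most $e(p,O^1,t)$ plus the sum in (3), and is finite. By 1F(b) and 1E there are an $r'\le r$ and a trap $O''$ such that

$$r'\Vdash_{\mathbb Q}Z_{O'}\cup\bigcup_{t\in T}Z_{O^1}[t]\subseteq Z_{O''}.$$

Then $(r',s',O'')\le v$. Also $Z_O[t]=Z_{O^0}[t]\cup Z_{O^1}[t]$, so (2) shows that $(r',s',O'')\le u$. Finally, by (d)(i), this condition forces that some $z\in\dot D$ has

$$\pi_k(z)\in B_k\subseteq w_k=g(\xi,k)\quad\text{for every }k\in L',$$

and therefore belongs to $W_\xi$.

**1M Theorem** In $V[H]$ there is an $n$-Sierpiński subset of $X$. Moreover, every non-negligible $A\subseteq X$ has a subset $A'$ of cardinal $\omega_1$ with the following property:

($*$) every uncountable disjoint family of injective members of $(A')^{n+1}$ has an uncountable subset which is negligible in $X^{n+1}$.

**proof** The first statement is 1I(b). Take $A'$ from 1K. A family $D$ as in ($*$) can be split into $\omega_1$ uncountable pieces, each of which is elusive. Since $\kappa\ge\omega_2$, 1L gives a single $\xi$ such that $W_\xi$ meets every piece. Then $D\cap W_\xi$ is uncountable and negligible.

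## 2. Sierpiński sets in products

We can now answer the two questions of [Fr08], 537Z. As $\mu$ is an atomless Borel probability on a Polish space, there is a Borel isomorphism between $X$ and $[0,1]$ carrying $\mu$ to Lebesgue measure.

**2A Theorem** Assume CH. Let $n\ge1$, and let $\kappa\ge\omega_2$ be a cardinal such that $\kappa^\omega=\kappa$. Then there is a cardinal-preserving generic extension in which $\mathfrak c=\kappa$ and $\mathbb R$ has an $n$-Sierpiński subset but no $(n+1)$-Sierpiński subset.

In particular, it is relatively consistent with ZFC that $\mathbb R$ has a Sierpiński subset but no strongly Sierpiński subset.

**proof** Use $V[H]$. The value of $\mathfrak c$ and the $n$-Sierpiński set come from 1I. If $\mathbb R$ had an $(n+1)$-Sierpiński subset, so would some interval of length $1$, and so would $X$. Such a set $A\subseteq X$ would be non-negligible. Take $A'\subseteq A$ from 1M and divide it into disjoint $(n+1)$-tuples. Then ($*$) gives a contradiction.

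**2B Theorem** In the same model there is an atomless probability space $A$ such that $A^d$ has a Sierpiński subset for $1\le d\le n$, and has none for $n<d\le\omega$.

**proof (a)** Apply 1M to $S$, obtaining an uncountable $A\subseteq S$ with property ($*$). Being Sierpiński, $A$ is not negligible. Let $\hat A\supseteq A$ be a Borel set of measure $\mu^*A$. Give $A$ the normalized subspace measure, so that

$$\mu_A(E\cap A)=\mu(E\cap\hat A)/\mu\hat A$$

for Borel $E$. This measure is atomless.

For finite $d$, the product $\sigma$-algebra of $A^d$ consists of the traces of Borel sets. The embedding $A^d\to X^d$ carries $\mu_A^d$ to the normalized restriction of $\mu^d$ to $\hat A^d$, as we see by looking at rectangles. So a subset of $A^d$ is $\mu_A^d$-negligible iff it is $\mu^d$-negligible.

**(b)** If $d\le n$ then $A$ is $d$-Sierpiński. So any uncountable disjoint family of injective members of $A^d$ is a Sierpiński subset of $A^d$.

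**(c)** Let $n<d\le\omega$, and let $R\subseteq A^d$ be non-negligible. Given a countable $C\subseteq A$, almost every point of $A^d$ has its first $n+1$ coordinates distinct and outside $C$. We can therefore choose $z_\alpha\in R$, for $\alpha<\omega_1$, such that the sequences $z_\alpha{\restriction}(n+1)$ are injective and have disjoint ranges. By ($*$), uncountably many of these lie in one negligible subset of $A^{n+1}$. Its inverse image in $A^d$ is negligible and meets $R$ in an uncountable set. So $R$ is not a Sierpiński set.

## 3. Luzin sets

Define **$d$-Luzin** and **strongly Luzin** sets as in 1A, with 'meager' in place of 'negligible'. The counting argument of 1K(c) works here too, and finite conditions are enough. In this section $X=\{0,1\}^{\mathbb N}$. A point is **Cohen over** a countable model if it lies in no meager Borel set coded there.

**3A Lemma** Assume CH. Let $L\subseteq X$ be $n$-Luzin and $A\subseteq X$ non-meager. Then there is a c.c.c. forcing of cardinal at most $\omega_1$ which keeps $L$ $n$-Luzin, and puts an uncountable disjoint family of injective members of $A^{n+1}$ into a nowhere dense set.

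**proof (a)** Take a continuous increasing chain $\langle M_\alpha\rangle_{\alpha<\omega_1}$ of countable elementary submodels of a large $H(\theta)$, containing $L$, whose union includes $X$. Arrange that each $M_{\alpha+1}$ contains a point $a_\alpha\in A$ which is Cohen over $M_\alpha$. By elementarity, every injective sequence from $L\setminus M_\alpha$ of length at most $n$ is Cohen over $M_\alpha$. It follows that

($\dagger$) if $t\in(L\setminus M_\delta)^n$ is injective, $\delta\le\beta_1<\dots<\beta_e$, and no term of $t$ belongs to any $M_{\beta_j+1}\setminus M_{\beta_j}$, then $(t,a_{\beta_1},\dots,a_{\beta_e})$ is Cohen over $M_\delta$.

For the $\beta_j$ divide the terms of $t$ into $e+1$ groups. List these groups alternately with the $a_{\beta_j}$. Each item is then Cohen over a model which includes $M_\delta$ and contains the earlier items, so we can apply the Kuratowski-Ulam theorem repeatedly.

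**(b)** Set $z_\alpha=\langle a_{(n+1)\alpha+i}\rangle_{i\le n}$, and fix a countable dense $X_0\subseteq X$. A condition is a triple $(U,F,K)$, where $U\subseteq X^{n+1}$ is clopen, $F\subseteq\omega_1$ and $K\subseteq X_0$ are finite, and $z_\alpha\notin U$ for $\alpha\in F$. Say that $(U',F',K')\le(U,F,K)$ if $U'\supseteq U$, $F'\supseteq F$, $K'\supseteq K$ and no point of $U'\setminus U$ has a coordinate in $K$.

Conditions with the same $U$ are compatible, so the forcing is c.c.c. The union of the sets $U$ in a generic filter is dense and open, and omits $z_\alpha$ whenever $\alpha$ belongs to one of the sets $F$. Every $(\emptyset,\{\alpha\},\emptyset)$ is a condition, so by the c.c.c. some condition forces that there are uncountably many such $\alpha$. The part of the forcing below that condition will serve, once we know that $L$ is preserved.

**(c)** Let $\dot E$ name a dense open subset of $X^n$. Take a countable elementary submodel $N$ containing $\dot E$ and the objects of (a)-(b), and set $\delta=N\cap\omega_1$. Then $X\cap N\subseteq M_\delta$. We show that every injective $t\in(L\setminus M_\delta)^n$ is forced to belong to $\dot E$.

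Let $(U,F,K)$ be a condition, with $F\setminus\delta=\{\alpha_1,\dots,\alpha_e\}$. As $t$ has only $n$ terms, for each $j$ there is an $i_j\le n$ such that, with $\beta_j=(n+1)\alpha_j+i_j$, no term of $t$ belongs to $M_{\beta_j+1}\setminus M_{\beta_j}$. Consider the set of $(y,x_1,\dots,x_e)\in X^n\times X^e$ for which there is a $(U',F',K')\le(U,F\cap\delta,K)$ such that

- $(U',F',K')$ forces a specified clopen neighbourhood of $y$ to be included in $\dot E$;
- for each $j$, no point of $U'\setminus U$ has $x_j$ as its $i_j$th coordinate.

This set belongs to $N$ and is open. It is dense, because we may first add any chosen $x_j\in X_0$ to $K$, and then use the density of $\dot E$. By ($\dagger$) it contains $(t,a_{\beta_1},\dots,a_{\beta_e})$. For a corresponding $(U',F',K')$, no $z_{\alpha_j}$ belongs to $U'$. So $(U',F'\cup F,K')$ is a condition below $(U,F,K)$ forcing $t\in\dot E$.

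**3B Theorem** For every $n\ge1$ it is relatively consistent with ZFC that $\mathbb R$ has an $n$-Luzin subset but no $(n+1)$-Luzin subset.

**proof** We may work in $X$, since $X$ and $\mathbb R$ have homeomorphic co-countable subsets. Start from GCH and an $n$-Luzin set $L$, obtained by choosing points Cohen over successive members of a chain of countable models covering $X$. Take a finite-support iteration of length $\omega_2$ of the forcings of 3A, with generic filters $G_\beta$. CH holds at each intermediate stage. By the usual bookkeeping, every subset of $X$ of cardinal $\omega_1$ in the final model is considered at some stage, where it is either meager or treated by 3A. So at the end no set is $(n+1)$-Luzin.

We must check that $L$ remains $n$-Luzin at a limit stage $\beta$. If $\operatorname{cf}\beta>\omega$, every closed set is coded at an earlier stage. If $\operatorname{cf}\beta=\omega$, let $\dot F$ name a closed nowhere dense subset of $X^n$. For $\gamma<\beta$, the set of $t\in L^n$ forced into $\dot F$ by a member of $G_\gamma$ belongs to $V[G_\gamma]$ and is nowhere dense there. So it contains no injective sequence from $L\setminus C_\gamma$, for some countable $C_\gamma$. The union of the $C_\gamma$, along a sequence cofinal in $\beta$, serves for $\dot F$.

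**3C Proposition** (ZFC) If there is a Luzin set, then for every $d\ge1$ there is a Luzin subset of $\mathbb R^d$ which is a linear subspace over the rationals.

**proof (a)** Let $\Xi$ be the space of sequences $x=\langle(j_k,\delta_k,B_k)\rangle_{k\in\mathbb N}$ in which $j_k\in\mathbb N$, $\delta_k>0$ is rational, and $B_k\subseteq\mathbb R^d$ is a closed axis-parallel cube with rational vertices whose side lies in $[2\delta_{k+1},\delta_k]$. As a subspace of a product of discrete spaces, $\Xi$ is homeomorphic to $\mathbb N^{\mathbb N}$. So it has a Luzin subset $\{x_\alpha:\alpha<\omega_1\}$, enumerated without repetitions.

Given $x\in\Xi$ and any sequence $\langle h_j\rangle_{j\in\mathbb N}$ in $\mathbb R^d$, a nested sequence of cubes gives a point $y$ such that

$$y+h_{j_k}\in B_k+\delta_k\mathbb Z^d\quad\text{for every }k.\tag{4}$$

If $F$ is compact and nowhere dense, every $F+\delta\mathbb Z^d$ is closed and nowhere dense. So, for each $j$, the set of $x$ having some $k$ with $j_k=j$ and $(B_k+\delta_k\mathbb Z^d)\cap F=\emptyset$ is dense and open. Hence for any meager $E\subseteq\mathbb R^d$ there is a comeager set of $x$ for which (4) implies that no $y+h_j$ belongs to $E$, whatever the sequence $\langle h_j\rangle_{j\in\mathbb N}$ may be.

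**(b)** Choose $y_\alpha$ inductively to satisfy (4) for $x_\alpha$ and a sequence running over the rational span $R_\alpha$ of $\{y_\beta:\beta<\alpha\}$. Set $R=\bigcup_{\alpha<\omega_1}R_\alpha$.

Let $E$ be meager. We may suppose that it is closed under multiplication by non-zero rationals. For all but countably many $\alpha$, $y_\alpha+R_\alpha$ is disjoint from $E$, and therefore so is $R_{\alpha+1}\setminus R_\alpha$. Thus $R\cap E$ is countable. Taking $E=\{0\}$, we see that $y_\alpha\notin R_\alpha$ for all but countably many $\alpha$, so $R$ is uncountable.

**Remark** This answers Problem 2 of [MZ15]. In particular, such subspaces exist in the models of 3B, although strongly Luzin sets do not.

**3D Problems (a)** The set $S$ has cardinal $\omega_1$, however large $\kappa$ is. If $\mathbb R$ has a Sierpiński subset of cardinal $\omega_2$, must it have a strongly Sierpiński subset?

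**(b)** Can $\mathbb R$ have $n$-Sierpiński subsets for every $n$, but no strongly Sierpiński subset?

**(c)** Is 3C true for Sierpiński sets?

## References

[Fr08] D.H.Fremlin, *Measure Theory, Vol. 5: Set-theoretic Measure Theory.* Torres Fremlin, 2008.

[GS93] M.Goldstern & S.Shelah, 'Many simple cardinal invariants', Arch. Math. Logic 32 (1993) 203-221.

[JS94] H.Judah & S.Shelah, 'Killing Luzin and Sierpiński sets', Proc. Amer. Math. Soc. 120 (1994) 917-920.

[KRS23] M.Kojman, A.Rinot & J.Steprāns, 'Ramsey theory over partitions III: strongly Luzin sets and partition relations', Proc. Amer. Math. Soc. 151 (2023); arXiv:2104.09148.

[Ku80] K.Kunen, *Set Theory.* North-Holland, 1980.

[MZ15] M.Michalski & S.Żeberski, 'Some properties of $\mathcal I$-Luzin sets', Topology Appl. 189 (2015); arXiv:1501.04900.

[RS99] A.Rosłanowski & S.Shelah, *Norms on possibilities I: forcing with trees and creatures.* Mem. Amer. Math. Soc. 671 (1999).

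[SF93] S.Shelah & D.H.Fremlin, 'Pointwise compact and stable sets of measurable functions', J. Symbolic Logic 58 (1993) 435-455.

[To89] S.Todorčević, *Partition Problems in Topology.* Amer. Math. Soc., 1989 (Contemporary Mathematics 84).
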